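\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\e}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ch}{\mathsf n}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\Skip}{\textsc{Skip}}
\newcommand{\Move}{\textsc{Move}}

\title[Exact simulation of self-similar Markov processes]{Exact simulation of positive self-similar Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a positive self-similar Markov process can be sampled exactly at finitely many times, with an expected cost per time point that is bounded uniformly in the times and in the starting position.
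The process may start at zero or be absorbed there, and the L\'evy process in its Lamperti representation may oscillate.
This L\'evy process is assumed to be stochastically compact at small times and to have some positive exponential moment, and it is accessed through its truncated cumulants and its large jumps.
Without the moment assumption we obtain an exact algorithm whose cost is linear in the Lamperti clock.
In particular, stable processes conditioned to stay positive can be simulated exactly in finite expected time.
\end{abstract}
\maketitle

\section{Introduction}
Positive self-similar Markov processes (pssMp) describe scaling limits of Markov chains on the half-line, tagged fragments in fragmentation models, and stable processes seen from an extremum.
By the theorem of Lamperti~\cite{Lam}, a pssMp with Hurst index $1/\alpha$ which starts at $x>0$ and does not jump to zero has the form
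\begin{equation}\label{eq:lamperti}
X_t=x\exp(\xi_{\tau(tx^{-\alpha})}),\qquad \tau(r)=\inf\{s\ge0:I_s\geq r\},\qquad I_s=\int_0^se^{\alpha\xi_u}\dd u,
\end{equation}
for a L\'evy process $\xi$, with the convention that $X_t=0$ when the clock $\tau$ is infinite.

Ivanovs and Th{\o}stesen~\cite{IT} turned \eqref{eq:lamperti} into a simulation scheme by evaluating $\xi$ on a grid of mesh $1/n$, and they found the limit law of the error. The error decays like a power of~$n$, and the starting position $0$ has to be replaced by a small positive number.
Their motivation was the simulation of stable processes conditioned to stay positive, for which the direct methods based on the representations in~\cite{EI} have infinite expected running time.

In this paper the error is removed altogether. Our main result, Theorem~\ref{thm:main}, provides an exact sample of $(X_{t_1},\ldots,X_{t_d})$ at expected cost at most $Cd$, where $C$ depends neither on the times nor on the starting position.
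It covers the start from zero and all three types of long-time behaviour of~$\xi$.
The regularity condition is stochastic compactness of $\xi$ at small times. It holds whenever there is a Brownian component or $\xi$ is attracted at small times to a non-deterministic stable law, and it does not require a L\'evy density.
We also need one exponential moment of the positive jumps. If this is dropped, then Theorem~\ref{thm:general} still gives an exact algorithm, at a cost proportional to the clock.
The problem that motivated~\cite{IT} is settled in Corollary~\ref{cor:stable}, and Theorem~\ref{thm:functional} treats the exponential functional of~$\xi$.

To our knowledge, exact samplers were available only for special pssMp, such as Bessel processes and those driven by a compound Poisson process with drift.
The closest results concern other path functionals. Gonz\'alez C\'azares, Mijatovi\'c and Uribe Bravo sample the supremum of a stable process exactly~\cite{GMU1}, and the finite-dimensional distributions of a stable meander within a prescribed distance~\cite{GMU2}. Chi~\cite{Chi} samples first passage events for a class of L\'evy processes of bounded variation, and Blanchet and Sigman~\cite{BS} treat discrete perpetuities.
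For uniformly elliptic diffusions, exact simulation at an expected cost linear in the horizon was recently achieved by Blanchet, Jin and Liu~\cite{BJL}.

The proof has a local and a global part. Locally, we show that $(\xi_s,I_s)$, rescaled and stripped of its large jumps, has a density which can be evaluated quickly and uniformly over all small scales. Devroye's series method~\cite{Dev} then allows us to move $X$ by exact steps.
Globally, the number of such steps is unbounded as $x\downarrow0$, and it need not be integrable when $\xi$ oscillates. We bypass long stretches of the path by sampling the $n$-step law of a regenerative chain in expected time bounded in~$n$, see Proposition~\ref{prop:skip}. A transition of this chain may itself contain a long excursion towards zero, which is bypassed by a recursive call, and the recursion can be made subcritical.

The paper is organized in the following way. The model of computation and the assumptions are fixed in \S\ref{sec:prereq}, and the results are stated in \S\ref{sec:results}. The local and global parts of the proof occupy \S\ref{sec:local} and \S\ref{sec:global}. Conditioned stable processes are treated in \S\ref{sec:application}, and \S\ref{sec:comments} discusses killing and the limits of the method.

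\section{Definitions and prerequisites}\label{sec:prereq}
\subsection{Fundamentals}
The process $X^\alpha$ is a pssMp with Hurst index $1$ and L\'evy process $\alpha\xi$. We therefore take $\alpha=1$ until \S\ref{sec:application}. The law of $X$ started at $x$ is denoted by~$\p_x$.

Let $(\gamma,\sigma^2,\Pi)$ be the triplet of $\xi$, with truncation at~$1$. For $a>0$ put
\[\overline\Pi(a)=\Pi(|y|>a),\qquad v(a)=\sigma^2+\int_{|y|\le a}y^2\Pi(\dd y),\qquad h(a)=a^{-2}v(a)+\overline\Pi(a).\]
We write $\xi^a$ for the process obtained from $\xi$ by deleting the jumps of modulus larger than $a$, and $I^a,\tau^a$ for its integral and clock. Thus $\xi^\infty=\xi$, and $|\e\xi^a_1|\le|\gamma|+\overline\Pi(a)$ for $a\leq 1$.
The letters $c,C$ denote positive constants which may change from line to line. They may depend on the law of $\xi$, but never on the input of an algorithm.

Suppose that $\xi$ is non-arithmetic, that $\limsup_{t\to\infty}\xi_t=\infty$, and that the ascending ladder height has finite mean. Then, by~\cite{CKPR},
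\begin{equation}\label{eq:zero}
\p_x\to\p_0\quad\text{as }x\downarrow0
\end{equation}
in the sense of finite-dimensional distributions. Under $\p_0$ the process is self-similar, strictly positive at positive times, and Markov with the same transition function.

\subsection{Samplers}
We use the real-number model of~\cite{Dev}. An algorithm is a finite program, and unit cost is charged for drawing a uniform variable, an arithmetic operation, a comparison, an integer part, or the evaluation of an elementary function.
The program may contain finitely many rational constants depending on the law of $\xi$, such as bounds used in rejection steps. A function is \emph{explicit} if it can be evaluated at bounded cost.

Let $Q(z,\cdot)$ be a sub-probability kernel. A \emph{sampler} for $Q$ is an algorithm which, on input $z$, halts a.s.\ and either fails or returns a point, a point of the set $B$ being returned with probability $Q(z,B)$.
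An algorithm is \emph{fast} if its expected cost is bounded in the input. A finite kernel $Q$ is \emph{accessible} if $cQ$ has a fast sampler for some rational $c\in(0,1]$.
Sums and compositions of accessible kernels are accessible. By thinning, so is the product of an accessible kernel and a bounded non-negative explicit function of the input and output.
Repeating the sampler until it succeeds yields $Q(z,\cdot)/Q1(z)$ at expected cost at most $C/Q1(z)$. Here and below the cost of repeated calls is computed by Wald's identity.

We need one result on Bernoulli factories~\cite{KO}, due to Huber~\cite[Thm.~1]{Hub}. Given $A>1$ and $\epsilon>0$, there is an algorithm which turns tosses of a coin with unknown success probability $p\le(1-\epsilon)/A$ into one toss of an $Ap$-coin. The expected number of tosses is at most $9.5A/\epsilon$, and the remaining work is proportional to the number of tosses.

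\begin{lemma}\label{lem:calculus}
\begin{enumerate}[(i)]
\item If $Q$ is accessible and $Q1\le1/2$, then $Q$ has a fast sampler.
\item If $p(z)\in[\epsilon,1-\epsilon]$ has a fast, uniformly bounded and unbiased estimator, then there is a fast $p(z)$-coin.
\item If $Q$ is accessible and $\sum_{j\ge0}Q^j1$ is bounded, then there is $\zeta>1$ such that the kernel $(j,z)\mapsto\zeta^jQ^j(z,\cdot)$ is accessible. Consequently $\sum_jQ^j$ is accessible.
\end{enumerate}
In each case the given algorithm is called a number of times with bounded mean. Moreover, if in \textup{(iii)} every call with input $z'$ is charged an amount $\ch(z')\geq0$, then the expected total charge on input $(j,z)$ is at most $C(\ch(z)+\|Q\ch\|_\infty)$.
\end{lemma}
\begin{proof}
(i) The success of the sampler for $cQ$ is a $cQ1(z)$-coin, which the factory turns into a $Q1(z)$-coin. On tails we fail, and on heads we repeat the sampler until it succeeds. The expected number of these further calls is at most $1/c$.

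(ii) Let $A\geq2$ bound the modulus of the estimator. We have a coin with probability $(A-p)/(2A)$. Doubling it and taking the complement gives a $p/A$-coin, which we multiply by~$A$.

(iii) The function $G=\sum_jQ^j1$ satisfies $1\le G\le C$ and $QG=G-1\le(1-1/C)G$. Hence $Q^k1\le1/4$ for some $k$, and $2Q^k$ has a fast sampler by~(i).
Write $j=mk+l$ with $0\le l<k$. Run this sampler $m$ times in succession and then the sampler for $cQ$ another $l$ times, stopping at the first failure. This gives $2^mc^lQ^j$, which can be thinned to $\frac12c^k\zeta^jQ^j$ with $\zeta=2^{1/k}$.
The input of the run following $i$ successful runs has the law $(2Q^k)^i(z,\cdot)$, of mass at most $2^{-i}$, so the procedure is fast.
A run from $z'$ has expected charge at most $C(\ch(z')+\|Q\ch\|_\infty)$, and $(2Q^k)^i\ch\le C2^{-i}\|Q\ch\|_\infty$ for $i\ge1$. This proves the bound on the charge.
For $\sum_jQ^j$, choose $j$ with probability proportional to~$\zeta^{-j}$.
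\end{proof}

\subsection{Regularity of the L\'evy process}
Our standing assumption is
\begin{equation}\label{eq:F}\tag{F}
v(a)>0\text{ for all }a>0,\qquad\limsup_{a\downarrow0}\frac{a^2\overline\Pi(a)}{v(a)}<\infty.
\end{equation}
This is Feller's condition for stochastic compactness at small times, see~\cite{MM}. It holds if $\sigma>0$. By~\cite[Thm.~2]{Iva} it also follows from the zooming-in assumption of~\cite{IT}, unless the limit there is a linear drift.

Under \eqref{eq:F} we have $h(a)\le Ka^{-2}v(a)$ on $(0,1]$ for every large enough~$K$. Since $h'(a)=-2a^{-3}v(a)$ a.e., it follows that
\begin{equation}\label{eq:scaling}
h(\epsilon a)\ge\epsilon^{-\beta}h(a),\qquad a,\epsilon\in(0,1],\quad \beta=2/K.
\end{equation}
Put $\lambda=10^{-4}$. We fix such a $K$, a rational $s_0\in(0,1]$ with $s_0|\gamma|\le1/4$, and a non-decreasing function $a:(0,s_0]\to(0,1]$ satisfying
\begin{equation}\label{eq:scale}
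1/K\le s\,h(a(s))\le\lambda.
\end{equation}
For instance, one may take $a(s)=h^{-1}(\lambda/s)$ with $s_0$ small and $K\geq1/\lambda$. Note that $\beta\le1/2$.
Let $\chi_s$ be the probability measure which equals $s\Pi/\lambda$ on $\{|y|>a(s)\}$ and has its remaining mass at~$0$. Then $\xi$ is the sum of $\xi^{a(s)}$ and an independent compound Poisson process, whose points arrive at rate $\lambda/s$ and carry marks with law~$\chi_s$.

The algorithms access $\xi$ as follows.
\begin{enumerate}
\item[(S)] The function $a(s)$ is explicit and $\chi_s$ has a fast sampler. The $k$th cumulant of $\xi^{a(s)}_s/a(s)$ can be computed within $2^{-N}$ at a cost polynomial in $k$ and $N$, uniformly in~$s$.
\end{enumerate}
The cumulants are rescaled versions of the truncated drift, the truncated variance and the truncated moments of~$\Pi$. No sampler for the increments of $\xi$ is assumed. In some places we also use a moment condition:
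\begin{enumerate}
\item[(M)] For some $\theta>0$ the measure $e^{\theta y}\Pi(\dd y)$ on $(1,\infty)$ is finite and accessible.
\end{enumerate}
Finiteness in (M) is equivalent to $X_t$ having a finite moment of some positive order~\cite[Thm.~1.1]{CLP}. The large negative jumps are unrestricted.
Under \eqref{eq:F} and (M) we have $\e\xi_1\in[-\infty,\infty)$. If $\e\xi_1<0$, then $X$ is absorbed at zero at the finite time $xI_\infty$. If $\e\xi_1\ge0$, then $\limsup\xi_t=\infty$ and the ladder height is integrable~\cite[Thm.~8]{DM}, so that \eqref{eq:zero} holds.

\section{Simulation results}\label{sec:results}
From now on we assume \eqref{eq:F} and (S). The first result needs no moments.

\begin{theorem}\label{thm:general}
Assume that $\limsup_{t\to\infty}\xi_t=\infty$. There is an algorithm which, given $x>0$ and $0<t_1<\cdots<t_d$, halts a.s.\ and returns an exact sample of $(X_{t_i},\tau(t_i/x))_{i\le d}$ under~$\p_x$. Its expected cost is at most $C(d+\e\tau(t_d/x))$. If $\xi_t\to\infty$, then the expected cost is at most $C(d+\log^+(t_d/x))$.
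\end{theorem}

The main result removes the dependence on the clock.

\begin{theorem}\label{thm:main}
Assume \textup{(M)}. There is an algorithm which, given $x>0$ and $0<t_1<\cdots<t_d$, returns an exact sample of $(X_{t_1},\ldots,X_{t_d})$ under $\p_x$ at expected cost at most~$Cd$. If $\e\xi_1\ge0$, then the same is true for $x=0$.
\end{theorem}

The same tools apply to the exponential functional.

\begin{theorem}\label{thm:functional}
The pair $(\xi_t,I_t)$ can be sampled exactly at expected cost at most $C(1+t)$. If \textup{(M)} holds and $\e\xi_1<0$, then $I_\infty$ can be sampled exactly at finite expected cost.
\end{theorem}

Theorem~\ref{thm:general} is proved in \S\ref{sec:steps}, and the other two in \S\ref{sec:global}.

\section{Construction of an exact step}\label{sec:local}
\subsection{The rescaled process and its density}
Fix $s\le s_0$ and write $a=a(s)$. Compute the mean of $\xi^a_s/a$ within $1/2$, and let $\mu$ be $a$ times the result. Since $|\e\xi^a_s|\le1/2$, we have $|\mu|\le1$. For $t\in[0,1]$ define $M$ and $J$ by
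\begin{equation}\label{eq:MJ}
\xi^a_{st}=\mu t+aM_t,\qquad I^a_{st}=s(\ell(t)+aJ_t),\qquad \ell(t)=\int_0^te^{\mu u}\dd u.
\end{equation}
Thus
\[J_t=\int_0^te^{\mu u}f(M_u)\dd u,\qquad f(y)=(e^{ay}-1)/a.\]
The L\'evy process $M$ has jumps bounded by $1$, and all cumulants of $M_1$ are at most $1$ in modulus. By \eqref{eq:scaling} and \eqref{eq:scale} its truncated variance satisfies
\begin{equation}\label{eq:orey}
v_M(\epsilon)=sa^{-2}v(\epsilon a)\ge s\epsilon^2h(\epsilon a)/K\ge K^{-2}\epsilon^{2-\beta},\qquad\epsilon\in(0,1].
\end{equation}
Only these properties are used below, so all constants are uniform in~$s$.

Every L\'evy process with jumps bounded by $1$ satisfies
\begin{equation}\label{eq:mgf}
\log\e e^{p(M_1-\e M_1)}\le(e^{|p|}-1-|p|)\operatorname{Var}M_1,\qquad p\in\R.
\end{equation}
If its mean and variance are at most $1$ in modulus, then Doob's inequality gives
\begin{equation}\label{eq:tail}
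\e e^{pM^*}\le C_p\quad\text{for all }p>0,\qquad M^*=\sup_{t\le1}|M_t|.
\end{equation}

Let $\phi_t$ be the characteristic function of $(M_t,J_t)$. We use the maximum norm on $\R^2$ and put $\delta=\beta/12$. Smoothness of densities under a condition like \eqref{eq:orey} is familiar from the Malliavin calculus for jump processes~\cite{Pic,IK}. We need a uniform estimate, and prove it directly.

\begin{lemma}\label{lem:decay}
For every $p>0$ we have $|\phi_t(\omega)|\le C_p|\omega|^{-p}$ whenever $t\in(0,1]$ and $|\omega|\ge t^{-1/\delta}$.
\end{lemma}
\begin{proof}
We may assume that $\Lambda=|\omega|$ is large. Put $\epsilon=\Lambda^{-1-2\delta}$ and $w=K^{-2}\epsilon^{2-\beta}$.
Write $M=M'+M''$ as a sum of independent L\'evy processes, where $M''$ is centred and takes the fraction $w/v_M(\epsilon)\le1$ of the Gaussian variance of $M$ and of its L\'evy measure on $[-\epsilon,\epsilon]$. Then $\operatorname{Var}M''_1=w$, and \eqref{eq:tail} applies to $M'$ and to $\epsilon^{\beta/2-1}M''$.

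The event $M'^*>\delta\log\Lambda$ has probability at most $C_p\Lambda^{-p}$. We condition on a path of $M'$ outside this event, so that $k(u)=\exp(\mu u+aM'_u)$ lies between $\Lambda^{-\delta}/e$ and $e\Lambda^\delta$.
Since $f(x+y)=f(x)+e^{ax}f(y)$, the variable $\omega_1M_t+\omega_2J_t$ is a constant plus $\int_0^tG\,\dd M''+R$, where
\[G(u)=\omega_1+\omega_2\int_u^tk(y)\dd y,\qquad R=\omega_2\int_0^tk(u)\big(f(M''_u)-M''_u\big)\dd u.\]
From $|f(y)-y|\le y^2e^{|y|}$ and $\epsilon^{2-\beta}\le\Lambda^{-3/2}$ we get
\[\e|R|^n\le C_n(\Lambda^{1+\delta}\epsilon^{2-\beta})^n\le C_n\Lambda^{-n/4}.\]
By Taylor's formula for $e^{\ii R}$, it is therefore enough to show for each fixed $n\geq 0$ that
\begin{equation}\label{eq:Rn}
\Big|\e\Big[R^n\exp\Big(\ii\int_0^tG\,\dd M''\Big)\Big]\Big|\le C_n\Lambda^{2n}\exp(-c_n\Lambda^\delta).
\end{equation}

The residue theorem gives
\[f(y)-y=\frac1{2\pi\ii}\oint_{|z|=2}\frac{ae^{zy}}{z^2(z-a)}\dd z.\]
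Hence $R^n$ is a mixture, with respect to a complex measure of total variation at most $(C\Lambda^{2})^n$, of variables
\[\exp\Big(\sum_{i\le n}z_iM''_{u_i}\Big)=\exp\Big(\int_0^t\Theta\,\dd M''\Big),\]
where $\Theta$ is a complex step function with $|\Theta|\le2n$.
Let $\Psi(z)=\log\e e^{zM''_1}$. For real $x,g$ with $|x|\le2n$ and $|g|\le1/\epsilon$, the inequality $1-\cos y\geq y^2/3$ on $[-1,1]$ yields
\[\operatorname{Re}\Psi(x+\ii g)\le\Psi(x)-e^{-2n}wg^2/3\le C_n-c_nwg^2.\]
Since $|G|+2n\le4\Lambda^{1+\delta}+2n\le1/\epsilon$ for large $\Lambda$, it follows that
\[\Big|\e\exp\Big(\int_0^t(\Theta+\ii G)\,\dd M''\Big)\Big|\le C_n\exp\Big(-c_nw\int_0^tG(u)^2\dd u\Big).\]
If $|\omega_2|\le\Lambda^{1-\delta}/(2e)$, then $|G|\ge\Lambda/2$. Otherwise $G$ is monotone with $|G'|\ge c\Lambda^{1-2\delta}$. In both cases $\int_0^tG^2\ge ct^3\Lambda^{2-4\delta}\ge c\Lambda^{2-7\delta}$.
Finally $w\ge c\Lambda^{\beta-2-4\delta}$ and $\beta-11\delta=\delta$, which proves~\eqref{eq:Rn}.
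\end{proof}

By Fourier inversion, $(M_t,J_t)$ has a density $q_t(z)$ which is jointly continuous on $(0,1]\times\R^2$, and both $q_t$ and its gradient are bounded by $L_t=Ct^{-3/\delta}$. For $z=(m,j)$ define
\[\Omega=\Omega(t,z)=\max\Big\{e^{|m|},\ \frac{|j|}t,\ \frac t{\ell(t)+aj}\Big\},\]
with $\Omega=\infty$ if $\ell(t)+aj\le0$. In the latter case $q_t(z)=0$.

\begin{lemma}\label{lem:density}
\begin{enumerate}[(i)]
\item For every $p>0$ we have $q_t(z)\le C_pt^{-3/\delta}\Omega^{-p}$.
\item There is an exponent $D$ with the following property. Given an integer $N\ge4$, $t\ge N^{-\delta}$ and $|z|\le N$, one can compute at cost $CN^D$ a number which is within $C_pN^{-p}$ of $q_t(z)$ for every $p>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $\epsilon=t/(2\Omega)$. Inspecting the three terms in the maximum, we see that $\Omega(t,z')\ge\Omega/2$ when $|z'-z|\le\epsilon$. On the other hand, $\Omega(t,(M_t,J_t))\le e^{1+M^*}$.
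The density is at least $q_t(z)/2$ within distance $\epsilon q_t(z)/(4L_t)\le\epsilon$ of~$z$. Therefore
\[q_t(z)^3\le CL_t^2\epsilon^{-2}\,\p(e^{1+M^*}\ge\Omega/2),\]
and the claim follows from~\eqref{eq:tail}.

(ii) Poisson summation gives
\[\sum_{k\in\Z^2}q_t(z+2\pi Nk)=(2\pi N)^{-2}\sum_{\omega\in N^{-1}\Z^2}\phi_t(\omega)e^{-\ii\omega\cdot z}.\]
The terms with $k\ne0$ sum to at most $C_pN^{-p}$ by~(i), and so do the terms with $|\omega|>N$ by Lemma~\ref{lem:decay}. It remains to approximate $\phi_t(\omega)$ for $|\omega|\le N$ at polynomial cost.

We first replace $f$ by a trigonometric polynomial. Let $S$ and $T$ be the Taylor polynomials of degree $N$ of $\arcsin$ and $f$ at zero, and put
\[f_N(y)=T\big(A\,S(\sin(y/A))\big)=\sum_{|l|\le N^2}g_le^{\ii ly/A},\qquad A=2\log N.\]
Both Taylor series have non-negative coefficients. Hence $|S|\le\pi/2$ on $[-1,1]$ and $|f_N|\le N^4$ on~$\R$.
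For $|y|\le\log N$ we have $|\sin(y/A)|\le1/2$, and so $x=A\,S(\sin(y/A))$ is within $\pi2^{-N}\log N$ of~$y$. Since $|T(x)-f(x)|\le2^{-N}e^{2|x|}$, this gives $|f_N(y)-f(y)|\le CN^72^{-N}$.
By \eqref{eq:tail} we may thus replace $J_t$ by $\tilde J_t=\int_0^te^{\mu u}f_N(M_u)\dd u$, at the price of an error $C_pN^{-p}$ in $\phi_t(\omega)$.

Next, $|\omega_2\tilde J_t|\le3N^5$, so the series of $\exp(\ii\omega_2\tilde J_t)$ may be cut at order $n_0=20N^5$ with error at most $2^{-N}$. We are left with $\sum_{n\le n_0}x_{n,0}(t)$, where
\[x_{n,k}(t)=\e\big[e^{\ii(\omega_1+k/A)M_t}(\ii\omega_2\tilde J_t)^n\big]/n!,\qquad 0\le n\le n_0,\quad|k|\le(n_0-n)N^2.\]
Let $\psi_M(z)=\log\e e^{zM_1}$. Writing $\tilde J_t^n=n\int_0^t\tilde J_u^{n-1}\dd\tilde J_u$ and conditioning at time $u$, we obtain the closed system
\[x'_{n,k}=\psi_M\big(\ii(\omega_1+k/A)\big)x_{n,k}+\ii\omega_2e^{\mu t}\sum_lg_lx_{n-1,k+l},\qquad x_{n,k}(0)=\ind{n=0},\]
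where $x_{-1,k}=0$.
Its dimension is polynomial in $N$. As $|\psi_M(\ii g)|\le|g|+g^2$, the norm of its matrix for complex $|t|\le2$ is bounded by an integer $B$ which is polynomial in~$N$.
The diagonal entries are power series whose coefficients are the cumulants divided by factorials. By (S) they can be computed within $e^{-3B-N}$ at polynomial cost, and by Gronwall's inequality this error changes the solution on $[0,1]$ by at most $Ce^{-N}$.
The solution of the perturbed system is entire and bounded by $Ce^{2B}$ on $|t|\le2$. Its Taylor polynomial of degree $3B+N$, whose coefficients are found recursively, is therefore accurate within $C2^{-N}$ on $[0,1]$.
\end{proof}

\begin{proposition}\label{prop:reject}
Let $t(z)\in(0,1]$, $F(z)\ge0$ and $F_0(z)\geq 0$ be explicit functions of $z$, $s$ and possibly further inputs. Suppose that $1/t(z)\le C\Omega$ and $F(z)\le C\Omega^3$ on $\{F>0\}$, where $\Omega=\Omega(t(z),z)$, and that
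\[g(z)=F(z)q_{t(z)}(z)-F_0(z)\ge0.\]
Then $g(z)\dd z$ is accessible.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:density}(i) we have $g\le Fq_t\le C_p\Omega^{-p}$ for all~$p$. In particular, $g$ is dominated by $E(z)=C(1+m^2)^{-1}(1+j^2)^{-1}$.
Approximate $Fq_t$ by means of Lemma~\ref{lem:density}(ii) if $\Omega\le cN^\delta$, with $c$ small, and by $0$ otherwise. This gives $g$ within $C_pN^{-p}$ at cost $CN^D$, uniformly in~$z$. We fix $p=3D+3$.

Draw $z$ with independent Cauchy coordinates and an independent uniform $V$, and return $z$ if $VE(z)<g(z)$. To decide the inequality, use the approximations with $N=4,8,16,\ldots$ until one of them is conclusive. The probability that level $N$ is inconclusive is at most
\[C\int\min\{E(z),4C_pN^{-p}\}\dd z\le CN^{-p/3}\int E(z)^{2/3}\dd z\le CN^{-D-1}.\]
Hence the expected cost is bounded.
\end{proof}

Taking $t=1$ and $F=1$, and repeating until success, we get a fast sampler for $(\xi^{a(s)}_s,I^{a(s)}_s)$. The next lemma deals with the clock. The formula for its density is that of~\cite[\S7.2]{IT}; we include a short derivation.

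\begin{lemma}\label{lem:clock}
Let $s\le s_0$, $a=a(s)$, $r\ge s/8$ and $T\le s$. Consider the law of $(\tau^a(r),\xi^a_{\tau^a(r)})$ on the event $\tau^a(r)\le T$, multiplied by an explicit weight not exceeding $C(r/s)(1+\exp\xi^a_{\tau^a(r)})$. This kernel in $(s,r,T)$ is accessible. It remains so if a part with an explicit density is removed.
\end{lemma}
\begin{proof}
Put $\rho=r/s$ and $\varsigma_\rho=\tau^a(r)/s$. For continuous compactly supported functions $\varphi$ on $(0,1)\times\R$ and $g$ on $(0,\infty)$, a change of variable gives
\[\int g(\rho)\,\e\varphi(\varsigma_\rho,M_{\varsigma_\rho})\dd\rho=\e\int_0^1g(\ell(t)+aJ_t)\varphi(t,M_t)e^{\mu t+aM_t}\dd t.\]
So for a.e.\ $\rho$ the expectation $\e\varphi(\varsigma_\rho,M_{\varsigma_\rho})$ is the integral of $\varphi$ against
\begin{equation}\label{eq:clock}
a^{-1}e^{\mu t+am}q_t\big(m,(\rho-\ell(t))/a\big)\dd t\,\dd m.
\end{equation}
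Both quantities are right-continuous in $\rho$, and hence they agree for all~$\rho$. Also $\p(\varsigma_\rho=1)=0$, because $J_1$ has a density.

Substitute $j=(\rho-\ell(t))/a$, so that $t$ is an explicit function of $j$. Then \eqref{eq:clock} becomes $e^{am}q_t(m,j)\dd m\,\dd j$, restricted to $0<t\le T/s$.
On this set $1/8\le\rho=\ell(t)+aj\le4t\Omega$. Thus $1/t\le32\Omega$, and $e^{am}$ times the weight is at most $C\Omega^3$. Proposition~\ref{prop:reject} applies.
\end{proof}

\subsection{Restoring the larger jumps}
A jump cuts a time interval into shorter ones, for which the truncation level is too high. This leads to a recursion.
To a piece of path with duration $s$, increment $y$ and exponential integral $I$ we attach the weight
\[W=\max\{e^{|y|},\,I/s,\,s/I\}^2.\]
Two consecutive pieces combine into $(s_1+s_2,\,y_1+y_2,\,I_1+e^{y_1}I_2)$, whose weight is at most $W_1W_2$. Inserting a jump $y$ between them multiplies this bound by $e^{2|y|}$.

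\begin{proposition}\label{prop:tree}
The law of $(\xi^b_s,I^b_s)$, with inputs $s\le s_0$ and $a(s)\le b\le\infty$, is absolutely continuous and has a fast sampler. For $b\le1$ this law multiplied by $W$ is accessible.
\end{proposition}
\begin{proof}
Place a Poisson$(\lambda)$ number of uniform points in $[0,s]$. Give them marks with law $\chi_s$, and reset to zero the marks of modulus larger than~$b$. The marks are the jumps to be added to $\xi^{a(s)}$.
If there is no point, call the interval a leaf and sample $(\xi^{a(s)}_s,I^{a(s)}_s)$ by Proposition~\ref{prop:reject}. Otherwise treat each gap between the points in the same way, with $s$ replaced by the length of the gap and $b$ by~$a(s)$.

The intervals form a Galton--Watson tree with mean offspring at most $2\lambda<1$. By induction over the generations, the pieces of the path over the leaves are conditionally independent given the marked tree, and have the laws that we sample. Combining them gives the first sampler. Absolute continuity follows by conditioning on everything except the piece over the leftmost leaf.

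Now let $b\le1$. On a leaf we have $W\le C\Omega^2$, so the weighted law of a leaf is accessible. Moreover $W\le\exp(1+2m^*)$, where $m^*$ is the maximal modulus of the centred process $\xi^{a(s)}$ on $[0,s]$. Its variance at time $s$ is at most $\lambda$, so \eqref{eq:mgf} and Doob's $L^2$ inequality give
\[\e W\le8e\exp(\lambda(e^2-3))\le22.\]
By Lemma~\ref{lem:calculus}(i), the law of a leaf multiplied by $W/44$ has a fast sampler.

Generate the tree with Poisson mean $1/4$ in place of $\lambda$; it is still subcritical. A tree with $n$ points has $n+1$ leaves and $k\le2n+1$ nodes, and the likelihood ratio of the original law is $(4\lambda)^ne^{(1/4-\lambda)k}$. Keep the tree with probability
\[\tfrac12(44e^2)^n(4\lambda)^ne^{(1/4-\lambda)k},\]
which is at most $1$ because $176e^{5/2}\lambda<1$. Run the weighted sampler on each leaf, and fail if one of the runs fails. Finally accept with probability $W/(e^{2n}\prod_iW_i)\le1$, where $W_i$ are the weights of the leaves. The result is the required law multiplied by $W/88$.
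\end{proof}

\subsection{The step}\label{sec:steps}
A \emph{state} is a pair $(u,x)$, consisting of the time $u\geq0$ that remains to be simulated and the position $x>0$ of~$X$. We write $r=u/x$.
A \emph{step} from a state with $r>0$ is defined as follows. Put $s=\min\{s_0,8r\}$ and $a=a(s)$. Let $T$ be the minimum of $s$ and the first point of the Poisson process of rate $\lambda/s$. Let $Y$ be the mark of this point if $T<s$, and $Y=0$ otherwise. Thus $I_T=I^a_T$ and $\xi_T=\xi^a_T+Y$. The new state is
\[(u',x')=\begin{cases}(u-xI_T,\ xe^{\xi_T}),&I_T<r,\\ (0,\ x\exp\xi^a_{\tau^a(r)}),&I_T\ge r.\end{cases}\]
In the second case the step is called \emph{final}. Denote the transition kernel by~$S$.
By \eqref{eq:lamperti} and the strong Markov property, successive steps follow $X$ along a sequence of stopping times, and a final step returns~$X_u$.

\begin{lemma}\label{lem:step}
\begin{enumerate}[(i)]
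\item A step, together with the increment of the clock, has a fast sampler.
\item Under \textup{(M)} the kernel $S$ remains accessible when multiplied by an explicit weight which is at most $CWe^{\theta Y^+}$ for non-final steps and at most $C(1+r)(1+x'/x)$ for final steps. Here $W$ is the weight of $\xi^a$ over $[0,T]$.
\item If $r\le s_0/4$, then with probability at least $1/2$ the step is final and $T=s$.
\item The expected number of steps started before the clock reaches $b$ is at most $C(1+\e[\tau(r)\wedge b])$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Draw $T$ and $Y$, and then $(\xi^a_T,I^a_T)$ by Proposition~\ref{prop:tree}. If $I^a_T\ge r$, discard this pair and repeat the sampler of Lemma~\ref{lem:clock}, with weight $1$, until it succeeds. Given $T$, this happens with probability $p=\p(\tau^a(r)\le T\mid T)$ and then has expected cost at most $C/p$.

(ii) By (S) and (M) the kernel $e^{\theta y^+}\chi_s(\dd y)$ is accessible. The non-final part is now covered by Proposition~\ref{prop:tree}, and the final part by Lemma~\ref{lem:clock}, since $1+r\le9r/s$.

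(iii) Here $r\le s/4$. We have $T=s$ with probability $e^{-\lambda}$. Independently, by Kolmogorov's inequality, $\xi^a\ge-1$ on $[0,s]$ with probability at least $1-4\lambda$. On both events $I_T\ge s/e>r$.

(iv) By (iii), the expected number of steps with $s<s_0$ is at most~$2$. Each of the other steps has $\e T\geq s_0/2$, and the sum of the variables $T$ over the steps in question is at most $\tau(r)\wedge b+s_0$.
\end{proof}

By (iv), the number of steps is a.s.\ finite exactly on the event $\tau(r)<\infty$.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Perform steps from $(t_1,x)$ until a final one occurs, continue from $(t_2-t_1,X_{t_1})$, and so on. The clocks of these $d$ stages add up to $\tau(t_d/x)$, so the first bound follows from Lemma~\ref{lem:step}.

If $\xi_t\to\infty$, then the strict ascending ladder epochs of $(\xi_n)_{n\ge0}$ cut the path into i.i.d.\ cycles of finite mean length. The expected number of cycles needed to pass the level $\log^+r$ is at most $C(1+\log^+r)$. Every later cycle adds to the integral at least $r$ times an independent copy of~$I_1$. By Wald's identity, $\e\tau(r)\le C(1+\log^+r)$.
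\end{proof}

\section{Proof of the uniform cost bound}\label{sec:global}
In this section we assume (M), and write $\psi(q)=\log\e e^{q\xi_1}$. By thinning we may decrease $\theta$, and so we assume that $\theta\le1/2$, that $\psi(2\theta)<\infty$, and that $\psi(\theta)<0$ if $\e\xi_1<0$.
By the Markov property it is enough to prove Theorem~\ref{thm:main} for $d=1$.

Put $H(z)=1+z^\theta$. For a kernel $P$ we write
\[\widehat P(z,\dd z')=P(z,\dd z')H(z')/H(z).\]
For kernels acting on states, $H$ is evaluated at the position.

\subsection{Many transitions of a regenerative chain}
The following result uses Nummelin's splitting~\cite{Num}. For the stationary law, the decomposition at the last regeneration and its combination with Bernoulli factories go back to~\cite{AGT,HR,FH}. We also need finite horizons, and for these the main task is to produce coins for the renewal sequence at a cost which does not grow with its index.

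\begin{proposition}\label{prop:skip}
Let $P$ be a Markov kernel and $\pi$ a probability measure on $(0,\infty)$. Assume the following.
\begin{enumerate}[(a)]
\item $PH\le\kappa H+C$ for some $\kappa<1$.
\item $P^n(z_n,\cdot)\to\pi$ weakly for every bounded sequence $z_n$.
\item $P(z,\cdot)=P_\dagger(z,\cdot)+p\ind{U}(z)\nu$, where $P_\dagger$ is a kernel, $p>0$, $U$ is an open interval with $\pi(U)>0$, and $\nu$ is uniform on a compact interval. The number $p$ and all endpoints are rational.
\item $\widehat P_\dagger$ is accessible.
\end{enumerate}
Let $\mathcal K$ be a compact set containing the support of $\nu$, and put $P^\infty(z,\cdot)=\pi$. Then the kernel $\widehat{P^n}(z,\cdot)$, with inputs $1\le n\le\infty$ and $z\in\mathcal K$, is accessible.
If every call of the sampler in \textup{(d)} with input $z'$ is charged $\ch(z')$, then the expected total charge is at most
\begin{equation}\label{eq:charge}
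C\big(\sup\nolimits_{\mathcal K}\ch+\|\widehat P\ch\|_\infty\big).
\end{equation}
Here $C$ depends on the kernel $c\widehat P_\dagger$ that is sampled in \textup{(d)}, but not on how its sampler is implemented.
\end{proposition}
\begin{proof}
Call a transition through the second term in (c) a regeneration. By (a) there are $\kappa'<1$ and $z_1$ with $P_\dagger H\le\kappa'H+C\ind{(0,z_1]}$. By (b) there is $n_1$ such that $P^{n_1}(z,U)\ge\pi(U)/2$ for all $z\le z_1$. So the expected number of visits to $(0,z_1]$ before the first regeneration is bounded.
Summing the drift inequality along the chain gives $\sum_jP_\dagger^jH\le CH$. By Lemma~\ref{lem:calculus}(iii), the kernel $\zeta^j\widehat P_\dagger^j$ is accessible for some $\zeta>1$.

Fix $z\in\mathcal K$ and define, for $j\geq0$ and $n\geq1$,
\[d_j=P_\dagger^j1(z),\qquad e_j=\nu P^j_\dagger1,\qquad u_0=0,\quad u_n=pP^{n-1}(z,U).\]
Thinning the above kernel gives fast coins with probabilities $c\zeta^jd_j$ and $c\zeta^je_j$. Thus $d_j$ and $e_j$ have fast unbiased estimators bounded by $C\zeta^{-j}$.
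Decomposition at the last regeneration yields
\begin{equation}\label{eq:last}
P^n(z,\cdot)=P^n_\dagger(z,\cdot)+\sum_{j=0}^{n-1}u_{n-j}\,\nu P_\dagger^j.
\end{equation}
Taking total masses we find the convolution identity $u*e=1-d$.

We next invert this identity. The function $E(w)=\sum_je_jw^j$ is analytic for $|w|<\zeta$, and $1-(1-w)E(w)$ is the generating function of the time between regenerations. This time is aperiodic, because $\nu P^n(U)>0$ for all large~$n$. As $E(1)\geq1$, the function $E$ has no zero in the closed unit disc.
The Taylor coefficients $\check e_j$ of $1/E$ are therefore absolutely summable, and
\begin{equation}\label{eq:u}
u_n=\sum_{j\le n}\check e_j(1-d_{n-j})\longrightarrow u_\infty=1/E(1)>0,
\end{equation}
uniformly in $z\in\mathcal K$. Hence \eqref{eq:last} and \eqref{eq:u} extend to $n=\infty$, with $P_\dagger^\infty=0$ and $d_\infty=0$.

Choose a finitely supported rational sequence $b$ so close to $\check e$ that $\Delta=\ind{\{0\}}-b*e$ satisfies $\sum_j|\Delta_j|<1/2$. Then
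\[\check e=b*\sum_{m\ge0}\Delta^{*m}.\]
Each $\Delta_j$ has a fast unbiased estimator bounded by $C\zeta^{-j}$. For finitely many $j$ we may replace this bound by any rational $\epsilon_j>|\Delta_j|$, using Lemma~\ref{lem:calculus}(ii) to toss a coin with probability $(1+\Delta_j/\epsilon_j)/2$.
In this way we obtain estimators bounded by numbers $\epsilon_j$, eventually equal to $C\zeta^{-j}$, with $\sum_j\epsilon_j\le1/2$.
Choose $N=j$ with probability $2\epsilon_j$ and let $V$ be the estimator of $\Delta_j$ divided by $2\epsilon_j$; with the remaining probability put $N=V=0$. Then $|V|\le1/2$ and $\e[V;N=j]=\Delta_j$.

Now draw $m\geq0$ with probability $2^{-m-1}$, take $m$ independent copies of $(N,V)$, and form the pair $(\sum_iN_i,\,2^{m+1}\prod_iV_i)$. Its second component is bounded by~$2$. After a further convolution with $b$ we have a fast sampler of a pair $(N',V')$, with $V'$ bounded and $\e[V';N'=j]=\check e_j$.
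By \eqref{eq:u}, multiplying $V'\ind{N'\le n}$ by an independent estimator of $1-d_{n-N'}$ gives a bounded unbiased estimator of $u_n$, for all $n\le\infty$.

Choose $n_0$ such that $u_n\geq u_\infty/2$ for $n\geq n_0$ and $z\in\mathcal K$. For these $n$, Lemma~\ref{lem:calculus}(ii) provides a fast $u_n/2$-coin. For $n<n_0$, a fast $cu_n$-coin is obtained by thinning $\widehat P^{\,n-1}$, which is accessible by (c) and~(d). So there is a fast $cu_n$-coin for all $n$, with one constant~$c$.

Finally, multiply \eqref{eq:last} by $H(z')/H(z)$. The first term is accessible. To sample a multiple of the sum, choose $j$ with probability proportional to $\zeta^{-j}$ and fail if $j\geq n$. Then toss the $cu_{n-j}$-coin and, on heads, run the sampler of $\zeta^j\widehat P^j_\dagger$ from a point drawn from the accessible measure $H\nu/H(z)$.
The sampler in (d) has been used only within $\widehat P^{\,n-1}$, $n<n_0$, and within runs of the procedure of Lemma~\ref{lem:calculus}(iii). All these runs start in $\mathcal K$ and their number has bounded mean, which gives~\eqref{eq:charge}.
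\end{proof}

\subsection{The case of non-negative mean}
\begin{proof}[Proof of Theorem~\ref{thm:main} when $\e\xi_1\ge0$]
Let $\pi$ be the law of $X_1$ under $\p_0$, and let $z_0>0$ be a point of its support. Choose a rational $\varepsilon$ with $\varepsilon/z_0\in(s_0/8,s_0/4)$, and put $L=1+\varepsilon$.

\emph{A moment bound.} For $q\in\{\theta,2\theta\}$ the process $X_t^q-\psi(q)\int_0^tX_u^{q-1}\dd u$ is a local martingale, by a time change. Strict convexity gives $\psi(\theta)>0$, and so $\psi(2\theta)x^{2\theta-1}-\psi(\theta)x^{\theta-1}$ is bounded above on $(0,\infty)$.
Hence $\varphi(X_t)-Ct$ is a supermartingale, where $\varphi(x)=x^{2\theta}-x^\theta\geq-1/4$. Since $H^2\le4+4\varphi$, the Cauchy--Schwarz inequality yields a rational constant $C_0$ such that
\begin{equation}\label{eq:CS}
\e_x[H(X_\varsigma);A]\le C_0H(x)\,\p_x(A)^{1/2}
\end{equation}
for all $x>0$, events $A$ and stopping times $\varsigma\le\varepsilon$.

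\emph{The chain.} Let $P(z,\cdot)$ be the law of $X_\varepsilon/L$ under~$\p_z$. By self-similarity, for every $t_0>0$ the sequence
\begin{equation}\label{eq:chain}
Z_n=X_{(L^n-1)t_0}/(L^nt_0),\qquad n\ge0,
\end{equation}
is a Markov chain with kernel~$P$. We check conditions (a)--(c) of Proposition~\ref{prop:skip}.
As $z\to\infty$, the variable $(X_\varepsilon/z)^\theta$ under $\p_z$ tends to $1$ in probability, and it is uniformly integrable by~\eqref{eq:CS}. Thus $PH(z)/H(z)\to L^{-\theta}$, which with \eqref{eq:CS} gives~(a).
The measure $P^n(z,\cdot)$ is the law of $(1-L^{-n})X_1$ under $\p_{z/(L^n-1)}$, so (b) follows from~\eqref{eq:zero}.

For $z$ near $z_0$, the step from $(\varepsilon,z)$ has $s=s_0$. By Lemma~\ref{lem:step}(iii), with probability at least $1/2$ it is final and $T=s$. On this event the pair formed by the clock and $X_\varepsilon/L$ has a density which, by \eqref{eq:clock}, is jointly continuous in $z$ and its argument.
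This density is bounded below by a positive constant on some rectangle, for all $z$ in an interval $U\ni z_0$. Removing the constant on the rectangle gives~(c).
Let $S_\dagger$ denote the step from $(\varepsilon,z)$ with this part removed. By the last sentence of Lemma~\ref{lem:clock}, Lemma~\ref{lem:step}(ii) also holds for~$S_\dagger$.

Condition (d) will be obtained from two procedures which call each other. Let $R((u,x),\cdot)$ be the law of $X_u$ under~$\p_x$. Our aim is that
\begin{itemize}
\item \Skip, on input $(u,x)$ with $0<x\le u\le\varepsilon$, samples $\widehat R/(2C_0)$;
\item \Move, on input $z>0$, samples $\widehat P_\dagger/(4C_0H(\varepsilon))$.
\end{itemize}
We first describe each of them on the assumption that the other one is correct.

\emph{The procedure} \Skip. Let $n\geq 1$ be the smallest integer for which $z=x(L^n-1)/u\ge1$; it is an explicit function of the input. Then $z\le L+\varepsilon$. With $t_0=u/(L^n-1)$ in \eqref{eq:chain} we have $Z_0=z$ and $X_u=L^nt_0Z_n\le LZ_n$.
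Hence $H(X_u)/H(x)\le CH(Z_n)/H(z)$. Apply Proposition~\ref{prop:skip} with $\mathcal K\supset[1,L+\varepsilon]$ and with \Move{} as the sampler in~(d). It shows that $\widehat R$ is accessible. Since $\widehat R1\le C_0$, Lemma~\ref{lem:calculus}(i) gives the required sampler.
The expected total charge of its calls of \Move{} satisfies~\eqref{eq:charge}.

\emph{The procedure} \Move. Fix a threshold $r_1\ge1$, and call a state \emph{deep} if $r\ge r_1$. Write $P_\dagger=P_{\rm fin}+P_{\rm deep}$, according to whether the steps from $(\varepsilon,z)$ finish without visiting a deep state or not. The initial state counts as visited.

Let $S_0$ be the kernel $S$ restricted to initial states with $0<r<r_1$ and $u\le\varepsilon$. As $H(x')/H(x)\le1+(x'/x)^\theta$, the kernels $\widehat S_0$ and $\widehat S_\dagger$ are accessible.
By Lemma~\ref{lem:step}(iv),
\[S_0^{k}1\le\p(\tau(r_1)\geq b)+C(1+b)/k\le1/2\]
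for suitable $b$ and $k$. So $S_0^j1$ decays geometrically, uniformly in the state, and by \eqref{eq:CS} the same is true of $\widehat S^j_01$. By Lemma~\ref{lem:calculus}(iii), $\sum_j\widehat S_0^j$ is accessible.
For a non-deep initial state, compose $\widehat S_\dagger$ with this sum, keep the outputs with $u'=0$, and thin by $H(x'/L)/H(x')$. This shows that $\widehat P_{\rm fin}$ is accessible. Its mass is at most $C_0$, so $\widehat P_{\rm fin}/(2C_0H(\varepsilon))$ has a fast sampler which does not call \Skip.

For the other part, perform ordinary steps from $(\varepsilon,z)$, and fail if they finish before visiting a deep state. At the first deep state $(u,x)$ we have $x\le u\le\varepsilon$, and we call \Skip. If it returns $x'$, output $x'/L$ with probability
\[\frac{H(x)H(x'/L)}{H(\varepsilon)H(z)H(x')}\le1.\]
This samples $\widehat P_{\rm deep}/(2C_0H(\varepsilon))$. The procedure \Move{} chooses between the two parts with a fair coin. Apart from the call of \Skip{} it is fast.

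\emph{The recursion is subcritical.} Let $\ch(z)$ be the probability that the steps from $(\varepsilon,z)$ visit a deep state. It bounds the probability that \Move{} calls \Skip. For $y>0$ put $m(y)=\exp(\inf\{\xi_t:t\le\tau(\varepsilon/y)\})$, which is a.s.\ positive.
If $z\ge y$, then all visited states have $r\le\varepsilon/(ym(y))$. Therefore $\sup_{z\ge y}\ch(z)\to0$ as $r_1\to\infty$.
Furthermore, $\sup_zP(z,(0,y'))\to0$ as $y'\downarrow0$. Indeed, small $z$ are covered by \eqref{eq:zero}, and for $z\geq y$ we have $X_\varepsilon\ge ym(y)$.
It follows that $\|P\ch\|_\infty\to0$, and then $\|\widehat P\ch\|_\infty\to0$ by \eqref{eq:CS}.

The kernel sampled by \Move{} does not depend on $r_1$, and hence neither does the constant in~\eqref{eq:charge}. We can thus fix $r_1$ so large that, for every input, one execution of \Skip{} generates on average at most $1/2$ new calls of \Skip. By \eqref{eq:charge} with $\ch=1$, the rest of its expected cost is at most a constant~$C_1$.

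To justify the recursion we argue as in~\cite[Ch.~1]{HubBook}. Let the calls of \Skip{} at depth $k$ be answered by an ideal source with the correct law. By induction all calls at smaller depth have the correct law. The expected number of calls at depth $i\leq k$ is then at most $2^{-i}$, and the expected cost is at most $2C_1$.
The actual program can be coupled to agree with this one until a call at depth $k$ occurs, an event of probability at most $2^{-k}$. Letting $k\to\infty$, we conclude that \Skip{} halts a.s., has the correct law, and has expected cost at most $2C_1$. So \Move{} is correct and fast as well, and (d) holds.

\emph{Conclusion.} For $x>0$ we may assume by scaling that $t_1=\varepsilon$. Perform ordinary steps until they finish or a deep state is visited. In the second case call \Skip, accept its output $x'$ with probability $1/H(x')$, and repeat from the same deep state until success. Each attempt succeeds with probability at least $1/(2C_0H(\varepsilon))$.
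For $x=0$, Proposition~\ref{prop:skip} with $n=\infty$ yields a sample of $\pi$ in the same way, and we multiply it by~$t_1$.
\end{proof}

\subsection{The case of negative mean}
Now the steps may continue forever, and we must decide in finite time that they do. As in the simulation of all-time maxima of random walks (see~\cite{BS}), this is done with an exponential weight.

\begin{proof}[Proof of Theorem~\ref{thm:main} when $\e\xi_1<0$]
For a state $z$ put $G(z)=(1+r)^{-\theta}$. A non-final step has $r=I_T+r'e^{\xi_T}$, and a final one has $r\le I_T$. In both cases
\[G(z')/G(z)\le(1+I_T+e^{\xi_T})^\theta\le3We^{\theta Y^+}.\]
For $r\geq s_0/8$ the right-hand side does not depend on $r$ and is integrable. As $r\to\infty$ the left-hand side tends to $e^{\theta\xi_T}$, whose mean is less than $1$ by optional stopping and $\psi(\theta)<0$. So for large $r_0$ the kernel
\[Q(z,\dd z')=\ind{r\ge r_0}S(z,\dd z')G(z')/G(z)\]
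has mass at most some $\kappa<1$. It is accessible by Lemma~\ref{lem:step}(ii), the weight of a final step being $(1+r)^\theta$.

Starting from $r\geq r_0$, the first state with $r'<r_0$ has the defective law
\[\mathcal E(z,\dd z')=G(z)\sum_{j}Q^j(z,\dd z')\ind{r'<r_0}/G(z').\]
By Lemma~\ref{lem:calculus}(iii) it is accessible. Its mass is at most $G(z)(1+r_0)^\theta/(1-\kappa)$, which is below $1/2$ for $r\ge r_1$, say. For these states $\mathcal E$ has a fast sampler.

The algorithm makes an ordinary step when $0<r<r_1$, runs the sampler of $\mathcal E$ when $r\geq r_1$, and returns the position when $r=0$. A failure of the sampler of $\mathcal E$ represents the event that the steps stay in $\{r\geq r_0\}$ forever. Then the clock is infinite, and we return~$0$.
This is exact, and $\mathcal E$ is used at most twice on average.

It remains to show that, for some $k$, the steps leave $\{0<r<r_1\}$ within $k+1$ moves with probability at least $1/4$, uniformly in the initial state. From $r\le s_0/8$ they finish at once with probability at least~$1/2$.
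Let $T_k$ be the total duration of $k$ steps taken with $s=s_0$. Staying in $(s_0/8,r_1)$ for $k$ moves implies $|r-I_{T_k}|\le r_1\exp\xi_{T_k}$.
We have $I_{T_k}\to I_\infty$ and $\xi_{T_k}\to-\infty$. Moreover $I_\infty$ has no atoms, since it equals $I_{s_0}$ plus $\exp\xi_{s_0}$ times an independent variable, and $(\xi_{s_0},I_{s_0})$ has a density. So the probability of staying tends to $0$ uniformly in $r$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functional}]
For the first claim, which does not use (M), combine $\lceil t/s_0\rceil$ pieces sampled by Proposition~\ref{prop:tree} with $b=\infty$.

For the second, let $P(z,\cdot)$ be the law of $z'=I_T+ze^{\xi_T}$, where $T$ is as in a step with $s=s_0$. Reversing the order of the i.i.d.\ affine maps shows that $P^n(z,\cdot)$ is the law of $I_{T_n}+z\exp\xi_{T_n}$. Thus condition (b) of Proposition~\ref{prop:skip} holds with $\pi$ the law of $I_\infty$, and (a) holds with $\kappa=\e e^{\theta\xi_T}$.
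On the event $T=s_0$, the pair $(M_1,z')$ has by \eqref{eq:MJ} a density which is jointly continuous in $z$ and its argument. Removing a constant on a rectangle, for $z$ near a point of the support of $\pi$, gives~(c).
Finally $H(z')/H(z)\le3We^{\theta Y^+}$. So (d) follows from Proposition~\ref{prop:reject} on the event $T=s_0$, and from Proposition~\ref{prop:tree} and (M) on its complement. Take $n=\infty$, thin by $1/H$, and repeat until success.
\end{proof}

\section{Application to stable processes conditioned to stay positive}\label{sec:application}
Let $X^0$ be a non-monotone strictly $\alpha$-stable process with $\alpha\in(0,2)$ and L\'evy density $c_\pm|y|^{-1-\alpha}$ on the two half-lines. Put $\rho=\p(X^0_1<0)$.
The process $X$ conditioned to stay positive is the Doob transform, by the function $x^{\alpha\rho}$, of $x+X^0$ killed on leaving $(0,\infty)$. For $\alpha=2$ it is the three-dimensional Bessel process, whose simulation is elementary.

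\begin{corollary}\label{cor:stable}
For all $x\ge0$ and $0<t_1<\cdots<t_d$, the vector $(X_{t_1},\ldots,X_{t_d})$ can be sampled exactly under $\p_x$ at expected cost at most~$Cd$. The algorithm uses only uniform variables, elementary operations and finitely many real parameters determined by~$X^0$.
\end{corollary}
\begin{proof}
In the Lamperti representation of the killed process, a relative jump $z>-1$ becomes the jump $\log(1+z)$, and the jumps $z\le-1$ produce killing at rate $c_-/\alpha$. The Doob transform is the Esscher transform with parameter $\alpha\rho$. Hence, as in~\cite{CC}, the L\'evy process $\xi$ of $X$ has no Gaussian part and has L\'evy density
\[c_\pm e^{(\alpha\rho+1)y}|e^y-1|^{-1-\alpha}.\]
Its drift is determined by $\psi(-\alpha\rho)=-c_-/\alpha\le0$, and strict convexity of $\psi$ gives $\e\xi_1>0$.

We verify the assumptions for $\alpha\xi$. Its L\'evy density is $|y|^{-1-\alpha}g_\pm(|y|)$, where the functions $g_\pm$ are elementary, bounded and exponentially decaying. Near zero they have convergent expansions $\sum_ng_{\pm,n}y^n$, whose coefficients are obtained by power series arithmetic. Thus \eqref{eq:F} holds and $h(a)\asymp a^{-\alpha}$ on $(0,1]$.

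Take $a(s)=As^{1/\alpha}$, with $A$ large and then $s_0$ small. Then \eqref{eq:scale} holds, and $s\Pi/\lambda$ is dominated on $\{|y|>a\}$ by the probability density $\frac\alpha2a^\alpha|y|^{-1-\alpha}$. So $\chi_s$ is sampled by thinning a Pareto variable. Likewise (M) follows, for small $\theta$, by thinning an exponential variable.
Termwise integration shows that the $k$th cumulant in (S) equals
\[\ind{k=1}\frac{s\gamma_*}{a}+A^{-\alpha}\sum_{n\ge0}\frac{g_{+,n}+(-1)^kg_{-,n}}{n+k-\alpha}\,a^n,\]
where $\gamma_*$ is a constant of integration, which we count among the parameters. The term with $\alpha=k=1$ and $n=0$ is omitted, since then $c_+=c_-$.
The series converges geometrically, uniformly in $k$ and $s$. This gives (S), and Theorem~\ref{thm:main} applies to~$X^\alpha$.
\end{proof}

\section{Extensions and comments}\label{sec:comments}
\subsection{Killing}
A pssMp which jumps to zero corresponds to a L\'evy process killed at an independent exponential time~$b$. Draw $b$, perform the steps of \S\ref{sec:steps}, and return $0$ if the clock passes $b$ before the remaining time is used up.
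By Lemma~\ref{lem:step}(iv) the expected cost is at most $C(1+\e b)$. Hence the bound $Cd$ holds for all $x>0$ in this case too, and (M) is not needed.

\subsection{The assumptions and the constants}
Some condition on the small jumps is unavoidable when only the triplet is used. Let $\xi$ be the driftless subordinator with $\Pi=\sum_n\delta_{2^{-n^2}}$. By the Borel--Cantelli lemma its values lie in a fixed Lebesgue null set, and it hits no given positive point. So $X_t$ has a singular continuous law. Such a law cannot be produced by applying elementary operations to finitely many uniform and discrete variables, because the output is then a piecewise analytic function of the uniform variables.
We do not claim that \eqref{eq:F} is necessary. It excludes the gamma and variance gamma processes, whose jumps are too sparse for Lemma~\ref{lem:decay}, and our proof does not cover them.

Finally, the results concern the existence of exact algorithms and the order of their cost. We have not computed the finitely many constants that the programs contain, and the exponent $D$ in Lemma~\ref{lem:density} is large. A practical implementation would require sharper numerical bounds for the L\'evy process at hand.

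\end{document}
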